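\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\CIc}{C^\infty_{\rm c}}

\title{Rough observability on 2-tori, one annulus at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burq and Zworski that the
Schr\"odinger equation on a flat 2-torus is observable from any set of
positive measure in any positive time. Exponentials with frequencies outside
finitely many strips are almost orthogonal on the observation set. An annulus
of width one meets these strips in a bounded number of lattice points, which
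can be added one by one at a uniform cost. The proof is self-contained and is
the same for rational and irrational tori. It uses no microlocal analysis,
dimensional reduction, unique continuation or compactness argument.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary proof of the results of Burq and
Zworski \cite{BZ19} on controlling the Schr\"odinger equation from a set of
positive measure. For open sets such results go back to Haraux \cite{Ha} and
Jaffard \cite{Ja}; see \cite{BZ12,BBZ,AM} for equations with potentials.

Let $\Gamma\subset\RR^2$ be any lattice, and give $\TT^2:=\RR^2/\Gamma$ its
Lebesgue measure $dz$, normalized to have mass one. The tori of \cite{BZ19}
are those with $\Gamma=\ZZ\times\gamma\ZZ$, $\gamma\in\RR\setminus\{0\}$. The
control problem is
\begin{equation}\label{eq:control}
 (i\partial_t+\Delta)u=a(z)f(t,z)\quad\text{on }(0,T)\times\TT^2,
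 \qquad u|_{t=0}=u_0 .
\end{equation}

\begin{thm}\label{t:control}
Let $T>0$ and $a\in L^2(\TT^2)\setminus\{0\}$. Every $u_0\in L^2(\TT^2)$ admits
a control $f\in L^4(\TT^2;L^2(0,T))$ for which the solution
$u\in C([0,T];L^2(\TT^2))$ of \eqref{eq:control} vanishes at $t=T$. When
$a\in L^4(\TT^2)$, one can instead take $f\in L^2((0,T)\times\TT^2)$.
\end{thm}

The companion result concerns the damped equation $(i\partial_t+\Delta+ia)u=0$.

\begin{thm}\label{t:damp}
Let $0\le a\in L^2(\TT^2)\setminus\{0\}$. The semigroup generated by
$i\Delta-a$, with domain $H^2(\TT^2)$, satisfies
$\|e^{t(i\Delta-a)}\|_{L^2\to L^2}\le Ce^{-\beta t}$ for some $C,\beta>0$ and
all $t\ge0$.
\end{thm}

Both are deduced in \S\ref{s:hum} from the main theorem,
\cite[Theorem 3]{BZ19}, whose proof occupies \S\S\ref{s:annuli}--\ref{s:obs}.

\begin{thm}\label{t:obs}
Let $T>0$ and $W\in L^4(\TT^2)\setminus\{0\}$. There is a constant $K$ such that
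\[
 \|u\|_{L^2(\TT^2)}\le K\,\|We^{it\Delta}u\|_{L^2((0,T)\times\TT^2)}
 \quad\text{for all }u\in L^2(\TT^2).
\]
\end{thm}

The right-hand side is finite by the homogeneous part of an estimate of
Bourgain, Burq and Zworski \cite[Proposition 2.2]{BBZ}. We prove this too, in
\S\ref{s:count}.

\begin{thm}\label{t:L4}
For each $T>0$ the map $u\mapsto e^{it\Delta}u$ is bounded from $L^2(\TT^2)$ to
$L^4(\TT^2;L^2(0,T))$.
\end{thm}

\medskip\noindent
{\bf Remarks.} 1. The proof of Theorem \ref{t:obs} in \cite{BZ19} takes the
estimate of \cite{BBZ} as input. It then uses semiclassical defect measures, a
reduction to a one-dimensional observability theorem, a dyadic decomposition,
and the compactness--uniqueness argument of \cite{BLR}. Le Balc'h and Martin
\cite{LM} extended the result to bounded potentials. For the square torus a
Fourier-analytic proof is contained in the work of Burq and Zhu \cite{BZh},
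which also treats potentials and gives a criterion in all dimensions. It rests
on a cluster decomposition, an induction over affine sublattices, Galilean
transformations and, again, compactness--uniqueness. Quantitative estimates
for open sets are in \cite{Tao,LY}.

\noindent
2. Our tools are classical. Lemma \ref{l:zyg} is a version of Zygmund's count
of the chords of a circle \cite{Zy74}, and the almost orthogonality in
\S\ref{s:strips} follows \cite{Zy72}. Splitting a spectrum into a widely
separated part and a sparse remainder is in the spirit of Kahane \cite{Ka} and
Jaffard \cite{Ja}. Adding one frequency by taking differences of translates is
the device of Haraux \cite{Ha}. For sets of positive measure it belongs to the
theory of lacunary series (Miheev \cite{Mi}; see also Hare \cite{Hare}). The
closest precedent for Lemma \ref{l:add} is the work of Niu, Wang and Xiang
\cite{NWX}, who use this argument to recover finitely many low frequencies for
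dispersive equations on the circle.

\noindent
3. In two dimensions infinitely many frequencies obstruct almost
orthogonality, which is why the earlier proofs reduce the dimension. The point
that appears to be new is that an annulus of width one is thin enough to
contain only boundedly many of these frequencies, yet wide enough to interact
little with its neighbours when its radius is large. Since the cost of adding
a frequency does not depend on where it is, the argument used for low
frequencies also handles every annulus.

\section{Observability on annuli}\label{s:annuli}

Let $\Lambda:=\{k\in\RR^2: k\cdot\Gamma\subset2\pi\ZZ\}$ and
$e_k(z):=e^{ik\cdot z}$. We write $\|\cdot\|$ for the norm of $L^2(\TT^2)$.
Unless stated otherwise, $u=\sum_{k\in\Lambda}c_ke_k$ is a trigonometric
polynomial, and its \emph{spectrum} is $\{k:c_k\neq0\}$. Fix $T>0$, a set
$E\subset\TT^2$ of positive measure and a nonzero $\psi\in\CIc((0,T);[0,1])$,
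and put
\[
 Q(u):=\int_\RR\int_E\psi(t)\,|e^{it\Delta}u|^2\,dz\,dt,
 \qquad q:=|E|\int_\RR\psi\,dt>0 .
\]
Then $Q^{1/2}$ is a seminorm, $Q(u)\le T\|u\|^2$ and $Q(e_k)=q$. For
$\sigma>0$, call $S\subset\Lambda$ \emph{$\sigma$-observable} if
$Q(u)\ge\sigma\|u\|^2$ for every $u$ with spectrum in $S$. Subsets inherit this
property. In this section and the next, constants $C$ depend only on $\Gamma$,
$T$ and $\psi$. The goal of this section is

\begin{prop}\label{p:annuli}
There is one $\sigma>0$ for which all the annuli
\[
 A_r:=\{k\in\Lambda: r\le|k|<r+1\},\qquad r\ge0,
\]
are $\sigma$-observable.
\end{prop}

\subsection{Counting lattice points}\label{s:count}

The only geometric fact we need is that a strip through the origin crosses an
annulus in two pieces whose size is bounded independently of the radius.

\begin{lem}\label{l:count}
For $m\in\Lambda\setminus\{0\}$, $D\ge1$ and $r\ge0$,
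\[
 \#\{p\in\Lambda: |p\cdot m|\le D,\ r\le|p|\le r+2\}\le CD^2 .
\]
\end{lem}

\begin{proof}
Take orthonormal coordinates with the first axis along $m$. Then
$|p_1|\le D/|m|\le CD$. Since $|p|-|p_1|\le|p_2|\le|p|$, we also have
$r-CD\le|p_2|\le r+2$. So $p$ lies in one of two rectangles with sides $O(D)$.
\end{proof}

Write $\omega_{kl}:=|k|^2-|l|^2$.

\begin{lem}\label{l:zyg}
For $b,c\in\ell^2(\Lambda)$,
\begin{equation}\label{eq:zyg}
 \sum_{k\neq l}\frac{|b_{l-k}|\,|c_k|\,|c_l|}{(1+|\omega_{kl}|)^3}
 \le C\|b\|_{\ell^2}\|c\|_{\ell^2}^2 .
\end{equation}
\end{lem}

\begin{proof}
For integers $n\ge0$ let $\Sigma_n:=\{k\in\Lambda: n\le|k|^2<n+1\}$ and
$\alpha_n:=\|c\|_{\ell^2(\Sigma_n)}$. Fix $n,n'$ and put $D:=1+|n-n'|$. For
$(k,l)\in\Sigma_n\times\Sigma_{n'}$ we have $D-2\le|\omega_{kl}|\le D$, and
hence $1+|\omega_{kl}|\ge D/2$.

Such a pair with a given difference $l-k=m\neq0$ is determined by $p:=k+l$.
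Now $|p\cdot m|=|\omega_{kl}|\le D$. Also $|p|^2=2|k|^2+2|l|^2-|m|^2$ lies in a
fixed interval of length $4$, so $|p|$ lies in a fixed interval of length $2$.
By Lemma \ref{l:count}, each $m\neq0$ therefore arises from at most $CD^2$
pairs. By the Cauchy--Schwarz inequality, $\Sigma_n\times\Sigma_{n'}$
contributes to \eqref{eq:zyg} at most
\[
 8D^{-3}\big(CD^2\|b\|_{\ell^2}^2\big)^{1/2}\alpha_n\alpha_{n'}
 \le C\|b\|_{\ell^2}\,\frac{\alpha_n^2+\alpha_{n'}^2}{(1+|n-n'|)^2}.
\]
Sum over $n$ and $n'$.
\end{proof}

We apply this to the off-diagonal terms of the following expansion. For
$a\in L^2(\TT^2)$ and $\varphi\in\CIc(\RR)$,
\begin{equation}\label{eq:expand}
 \int_\RR\int_{\TT^2}\varphi(t)a(z)|e^{it\Delta}u|^2\,dz\,dt
 =\hat\varphi(0)\hat a(0)\|u\|^2
 +\sum_{k\neq l}\hat\varphi(\omega_{kl})\,\hat a(l-k)\,c_k\bar c_l ,
\end{equation}
where $\hat a(m):=\int a\,\bar e_m\,dz$, and
$\hat\varphi(\omega):=\int\varphi(t)e^{-it\omega}dt$ satisfies
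$|\hat\varphi(\omega)|\le C_\varphi(1+|\omega|)^{-4}$.

\begin{proof}[Proof of Theorem \ref{t:L4}]
Choose $\varphi\ge\one_{(0,T)}$ in \eqref{eq:expand}. Lemma \ref{l:zyg} with
$b=\hat a$ gives $C_0=C_0(\Gamma,T)$ such that
\begin{equation}\label{eq:upper}
 \int_0^T\!\!\int_{\TT^2}a\,|e^{it\Delta}u|^2\,dz\,dt\le C_0\|a\|\,\|u\|^2,
 \qquad 0\le a\in L^2(\TT^2).
\end{equation}
Take the supremum over $\|a\|=1$ and use the density of trigonometric
polynomials.
\end{proof}

\subsection{Adding finitely many frequencies}

In the next lemma it is essential that $\sigma'$ depends on neither $S$ nor $F$.

\begin{lem}\label{l:add}
For every $\sigma>0$ and every integer $N\ge1$ there is $\sigma'>0$ with the
following property. If $S\subset\Lambda$ is $\sigma$-observable and
$F\subset\Lambda$ has at most $N$ points, then $S\cup F$ is
$\sigma'$-observable.
\end{lem}

\begin{proof}
By iteration it suffices to treat $F=\{j\}$. For $h\in\RR^2$ let
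$E_h:=\{z\in E:z+h\in E\}$. Translations are continuous in $L^1$, so there is
$\delta>0$, independent of $S$ and $j$, such that
\[
 C_0|E\setminus E_h|^{1/2}\le\sigma/2\qquad\text{for }|h|\le\delta .
\]
Let $u=c_je_j+w$, where $w$ has spectrum in $S\setminus\{j\}$. For
$|h|\le\delta$ put
\[
 v_h:=u(\cdot+h)-e^{ij\cdot h}u
 =\sum_{k\neq j}(e^{ik\cdot h}-e^{ij\cdot h})\,c_ke_k ,
\]
which has spectrum in $S$. We split the integral defining $Q(v_h)$ in two. On
$E_h$ both $z$ and $z+h$ belong to $E$, and $e^{it\Delta}$ commutes with
translations, so this part is at most $4Q(u)$. On $E\setminus E_h$ we use
\eqref{eq:upper} with $a=\one_{E\setminus E_h}$. Thus
\[
 \sigma\|v_h\|^2\le Q(v_h)\le4Q(u)+\frac\sigma2\|v_h\|^2,
\]
that is,
\begin{equation}\label{eq:diff}
 \sum_{k\neq j}|e^{i(k-j)\cdot h}-1|^2|c_k|^2\le\frac8\sigma\,Q(u),
 \qquad|h|\le\delta .
\end{equation}
The mean of $|e^{im\cdot h}-1|^2$ over the disc $|h|\le\delta$ is positive for
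each $m\in\Lambda\setminus\{0\}$, and tends to $2$ as $|m|\to\infty$. Hence it
is at least some $\kappa=\kappa(\delta,\Lambda)>0$. Averaging \eqref{eq:diff}
gives $\|w\|^2\le8Q(u)/(\kappa\sigma)$. Finally,
\[
 q|c_j|^2=Q(u-w)\le2Q(u)+2T\|w\|^2 .
\]
These two bounds control $\|u\|^2=|c_j|^2+\|w\|^2$ by $Q(u)$, with a constant
depending only on $\sigma$, $\kappa$, $q$ and $T$.
\end{proof}

\subsection{Removing the resonant strips}\label{s:strips}

\begin{proof}[Proof of Proposition \ref{p:annuli}]
For $R\ge1$ define
\[
 \mathcal R:=\{k\in\Lambda: |k\cdot m|\le R^2
 \text{ for some $m\in\Lambda$ with }0<|m|\le R\}.
\]
If $k\notin\mathcal R$ and $m=l-k$ satisfies $0<|m|\le R$, then
$|\omega_{kl}|=\big|2k\cdot m+|m|^2\big|\ge R^2$, and so
$|\hat\psi(\omega_{kl})|\le CR^{-2}(1+|\omega_{kl}|)^{-3}$. Let $u$ have
spectrum in $\Lambda\setminus\mathcal R$. Then \eqref{eq:expand}, with
$\varphi=\psi$ and $a=\one_E$, and Lemma \ref{l:zyg} give
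\[
 \big|Q(u)-q\|u\|^2\big|\le C\|b\|_{\ell^2}\|u\|^2,\qquad
 b_m:=\begin{cases}R^{-2}\,\hat a(m),&|m|\le R,\\
 \hat a(m),&|m|>R.\end{cases}
\]
Since $\hat a\in\ell^2$, we have $\|b\|_{\ell^2}\to0$ as $R\to\infty$. Fix $R$
so large that $\Lambda\setminus\mathcal R$ is $q/2$-observable.

The set $\mathcal R$ is contained in $O(R^2)$ strips, so Lemma \ref{l:count}
shows that $\#(A_r\cap\mathcal R)\le CR^6$ for all $r\ge0$. Apply Lemma
\ref{l:add} with $S=A_r\setminus\mathcal R$ and $F=A_r\cap\mathcal R$.
\end{proof}

\section{Observability on the whole spectrum}\label{s:obs}

We first combine the annuli to get an estimate at high frequencies.

\begin{prop}\label{p:high}
Let $\sigma$ be as in Proposition \ref{p:annuli}. For $\rho$ large enough, the
set $\{k\in\Lambda:|k|\ge\rho\}$ is $\sigma/2$-observable.
\end{prop}

\subsection{Averaging over annuli}\label{s:average}

We use a form of the IMS localization formula (see \cite[\S3.1]{CFKS}) in
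frequency space.

\begin{proof}[Proof of Proposition \ref{p:high}]
Let $u$ have spectrum in $\{|k|\ge\rho\}$, where $\rho\ge1$, and put
$u_r:=\sum_{k\in A_r}c_ke_k$. For $k,l$ in the spectrum, the set of $r\ge0$ for
which $A_r$ contains both $k$ and $l$ has length $1-\theta_{kl}$, where
\[
 \theta_{kl}:=\min\big(1,\big||k|-|l|\big|\big)
 \le\frac{|\omega_{kl}|}{|k|+|l|}\le\frac{|\omega_{kl}|}{\rho}.
\]
Hence $\int_0^\infty\|u_r\|^2dr=\|u\|^2$ and, by \eqref{eq:expand} with
$a=\one_E$,
\[
 Q(u)-\int_0^\infty Q(u_r)\,dr
 =\sum_{k\neq l}\theta_{kl}\,\hat\psi(\omega_{kl})\,\hat a(l-k)\,c_k\bar c_l .
\]
Since $\theta_{kl}|\hat\psi(\omega_{kl})|\le C\rho^{-1}(1+|\omega_{kl}|)^{-3}$,
Lemma \ref{l:zyg} bounds the modulus of this sum by $C\rho^{-1}\|u\|^2$.
Proposition \ref{p:annuli} now gives $Q(u)\ge(\sigma-C\rho^{-1})\|u\|^2$.
\end{proof}

\subsection{The low frequencies}

\begin{proof}[Proof of Theorem \ref{t:obs}]
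Choose $\epsilon>0$ so that $E:=\{|W|\ge\epsilon\}$ has positive measure. Only
finitely many $k\in\Lambda$ satisfy $|k|<\rho$. By Proposition \ref{p:high} and
Lemma \ref{l:add}, all of $\Lambda$ is therefore $\sigma'$-observable for some
$\sigma'>0$. Since $Q$ is continuous on $L^2(\TT^2)$, we conclude that
\[
 \sigma'\|u\|^2\le Q(u)\le
 \epsilon^{-2}\|We^{it\Delta}u\|^2_{L^2((0,T)\times\TT^2)}
 \quad\text{for all }u\in L^2(\TT^2).\qedhere
\]
\end{proof}

\section{Duality: proofs of Theorems \ref{t:control} and \ref{t:damp}}
\label{s:hum}

These deductions are standard. They follow the HUM method \cite{Li}, as in
\cite[\S4]{BZ19}. Put
\[
 X:=L^4(\TT^2;L^2(0,T)),\qquad X':=L^{4/3}(\TT^2;L^2(0,T)),\qquad
 Uv:=e^{it\Delta}v .
\]
By Theorem \ref{t:L4}, $U:L^2(\TT^2)\to X$ is bounded, and so is its adjoint
$U^*:X'\to L^2(\TT^2)$, $U^*g=\int_0^Te^{-is\Delta}g(s)\,ds$. For $g\in X'$,
taking Fourier coefficients shows that the unique solution in $C([0,T];L^2)$ of
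$(i\partial_t+\Delta)u=g$, $u(0)=u_0$, is
\begin{equation}\label{eq:duhamel}
 u(t)=e^{it\Delta}\big(u_0-iU^*(\one_{(0,t)}g)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:control}]
Let $0\le b\in L^2(\TT^2)\setminus\{0\}$. Multiplication by $b$ maps $X$ to
$X'$, so $G:=U^*bU$ is bounded on $L^2(\TT^2)$. Theorem \ref{t:obs} with
$W=b^{1/2}$ gives $\langle Gv,v\rangle\ge K^{-2}\|v\|^2$, so $G$ is invertible.
With $v:=-iG^{-1}u_0$ and $g:=bUv$, formula \eqref{eq:duhamel} gives $u(T)=0$.

It remains to write $g=af$. For $a\in L^2$, take $b=|a|$ and
$f=(\bar a/|a|)Uv\in X$, with $f=0$ where $a=0$. For $a\in L^4$, take $b=|a|^2$
and $f=\bar a\,Uv\in L^2((0,T)\times\TT^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:damp}]
The operator $-a$ is dissipative, and for every $\epsilon>0$ we have
$\|av\|\le\|a\|\|v\|_{L^\infty}\le\epsilon\|\Delta v\|+C_\epsilon\|v\|$. A
dissipative perturbation with relative bound less than one of the generator of
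a contraction semigroup again generates a contraction semigroup
\cite[\S3.3]{Pa}. This applies to $i\Delta-a$.

Fix $T>0$. For $u_0\in H^2$ put $u(t):=e^{t(i\Delta-a)}u_0$ and
$M:=\|a^{1/2}u\|_{L^2((0,T)\times\TT^2)}$. Differentiating $\|u(t)\|^2$ gives
$\|u(T)\|^2=\|u_0\|^2-2M^2$. By \eqref{eq:duhamel} with $g=-iau$ and H\"older's
inequality,
\[
 \|u(t)-e^{it\Delta}u_0\|\le C\|au\|_{X'}\le C\|a\|^{1/2}M,\qquad0\le t\le T.
\]
Theorem \ref{t:obs} with $W=\min(1,a^{1/2})$ then yields
\[
 \|u_0\|\le K\|We^{it\Delta}u_0\|_{L^2((0,T)\times\TT^2)}
 \le K\big(1+CT^{1/2}\|a\|^{1/2}\big)M .
\]
Hence $\|e^{T(i\Delta-a)}\|_{L^2\to L^2}<1$, and the semigroup property gives
exponential decay.
\end{proof}

The statement of \cite[Theorem 2]{BZ19} also records that the damped solution
lies in $L^4(\TT^2;L^2_{\rm loc})$. That regularity property comes from the
inhomogeneous estimate of \cite{BBZ} and not from observability, and we have
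not reproved it.

\begin{thebibliography}{CFKS}

\bibitem[AM]{AM} N. Anantharaman and F. Maci\`a,
\emph{Semiclassical measures for the Schr\"odinger equation on the torus},
J. Eur. Math. Soc. {\bf 16} (2014), 1253--1288.

\bibitem[BLR]{BLR} C. Bardos, G. Lebeau and J. Rauch,
\emph{Sharp sufficient conditions for the observation, control, and
stabilization of waves from the boundary},
SIAM J. Control Optim. {\bf 30} (1992), 1024--1065.

\bibitem[BBZ]{BBZ} J. Bourgain, N. Burq and M. Zworski,
\emph{Control for Schr\"odinger operators on 2-tori: rough potentials},
J. Eur. Math. Soc. {\bf 15} (2013), 1597--1628.

\bibitem[BZh]{BZh} N. Burq and H. Zhu,
\emph{Observability of Schr\"odinger propagators on tori in rough settings},
arXiv:2509.23965.

\bibitem[BZ12]{BZ12} N. Burq and M. Zworski,
\emph{Control for Schr\"odinger operators on tori},
Math. Res. Lett. {\bf 19} (2012), 309--324.

\bibitem[BZ19]{BZ19} N. Burq and M. Zworski,
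\emph{Rough controls for Schr\"odinger operators on 2-tori},
Ann. H. Lebesgue {\bf 2} (2019), 331--347.

\bibitem[CFKS]{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon,
\emph{Schr\"odinger operators with application to quantum mechanics and global
geometry}, Springer, 1987.

\bibitem[Ha]{Ha} A. Haraux,
\emph{S\'eries lacunaires et contr\^ole semi-interne des vibrations d'une
plaque rectangulaire}, J. Math. Pures Appl. {\bf 68} (1989), 457--465.

\bibitem[Hr]{Hare} K. E. Hare,
\emph{Thin sets and strict-two-associatedness},
Ph.D. thesis, University of British Columbia, 1986.

\bibitem[Ja]{Ja} S. Jaffard,
\emph{Contr\^ole interne exact des vibrations d'une plaque rectangulaire},
Portugal. Math. {\bf 47} (1990), 423--429.

\bibitem[Ka]{Ka} J.-P. Kahane,
\emph{Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires},
Ann. Sci. \'Ecole Norm. Sup. {\bf 79} (1962), 93--150.

\bibitem[LM]{LM} K. Le Balc'h and J. Martin,
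\emph{Observability estimates for the Schr\"odinger equation in the plane with
periodic bounded potentials from measurable sets}, arXiv:2304.08050.

\bibitem[LY]{LY} K. Le Balc'h and J. Yu,
\emph{Quantitative observability of the Schr\"odinger equation in the torus
from open sets}, arXiv:2605.02480.

\bibitem[Li]{Li} J.-L. Lions,
\emph{Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes
distribu\'es, Tome 1}, Masson, 1988.

\bibitem[Mi]{Mi} I. M. Miheev,
\emph{On lacunary series}, Math. USSR-Sb. {\bf 27} (1975), 481--502.

\bibitem[NWX]{NWX} J. Niu, M. Wang and S. Xiang,
\emph{The periodic KdV with control on space-time measurable sets},
arXiv:2507.13740.

\bibitem[Pa]{Pa} A. Pazy,
\emph{Semigroups of linear operators and applications to partial differential
equations}, Springer, 1983.

\bibitem[Ta]{Tao} Z. Tao,
\emph{Exact control for Schr\"odinger equation on torus}, arXiv:2001.00690.

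\bibitem[Zy72]{Zy72} A. Zygmund,
\emph{A Cantor--Lebesgue theorem for double trigonometric series},
Studia Math. {\bf 43} (1972), 173--178.

\bibitem[Zy74]{Zy74} A. Zygmund,
\emph{On Fourier coefficients and transforms of functions of two variables},
Studia Math. {\bf 50} (1974), 189--201.

\end{thebibliography}

\end{document}
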